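# Moderate deviations for the upper tail of subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the logarithmic asymptotics of the upper tail of the number of $r$-cliques in $G(n,p)$, for $p\to0$ and every deviation much larger than the standard deviation and much smaller than the mean. The formula covers the Gaussian, clique and hub regimes and the transitions between them. For an arbitrary graph, we prove a Cramér-type moderate deviation theorem at all densities $p\le 1/2$ and locate the end of the Gaussian regime within a logarithmic factor. The proofs combine unbounded exchangeable pairs with a truncated exponential tilt.

## 1. Introduction

Let $H$ be a fixed graph without isolated vertices, and let $X$ count its copies in $G(n,p)$, where $p\le1/2$. Write $\mu=\mathbb EX$, $\sigma^2=\operatorname{Var}X$ and $W=(X-\mu)/\sigma$. Throughout, $F$ ranges over the nonempty subgraphs of $H$ without isolated vertices, and

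$$\mu_F=n^{v_F}p^{e_F},\qquad \Lambda=\min_F\mu_F .$$

Ruciński [22] showed that $W$ is asymptotically normal exactly when $\Lambda\to\infty$. Privault and Serafin [21] proved that

$$\sup_x|\mathbb P(W\le x)-\Phi(x)|\le C\Lambda^{-1/2},\tag{1.1}$$

where $\Phi$ is the standard normal distribution function.

For $t$ of order $\mu$, the event $X\ge\mu+t$ is usually caused by a small dense subgraph. Janson, Oleszkiewicz and Ruciński [14] found $\log\mathbb P(X\ge\mu+t)$ in this range within a factor $\log(1/p)$ for every $H$. Harel, Mousset and Samotij [11] found its asymptotics for cliques. For the lower tail, see the recent papers [15, 17].

The range $\sigma\ll t\ll\mu$ is less well understood. One wants to know how far the Gaussian tail extends and what replaces it. Gaussian estimates under restrictions on $p$ and $t$ appear in [6, 7, 8, 10, 19]. For triangles with $p\ge n^{-1/2}(\log n)^{1/2}$, Alvarado, Dias and Griffiths [1] found the exponent up to a constant factor in essentially the whole range, and found the constant in the Gaussian regime. Harel, Mousset and Samotij [12] solved the corresponding problem for arithmetic progressions, apart from the boundaries between regimes. To our knowledge, the sharp exponent has remained open for cliques, including triangles, and so has the extent of the Gaussian regime for general $H$.

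We solve the problem for all cliques (Theorem 3.2). For every $H$, we extend (1.1) to a bound on the relative error and determine the Gaussian regime within a factor $\log(1/p)$ (Theorem 3.1). We do not remove this factor for general $H$.

Our starting point is the method of Zhang [24], which builds on [3, 4, 23]; see [18] for recent related work. Zhang evaluates the error terms of an exchangeable pair under the law tilted by $e^{uW}$, and converts these bounds into a differential inequality for $\mathbb Ee^{uW}$. No bound on the increments is required. In a sparse graph, however, this tilt is too strong. For triangles with $p\le n^{-1/2}$, the complete graph alone makes $\mathbb Ee^{W}$ enormous. We therefore expand the tilt into clusters of copies and discard the large clusters. Only small planted subgraphs then need to be controlled.

Section 2 states two theorems for general hypergraphs, and Section 3 specializes them to subgraph counts. The general theorems are proved in Section 4 and the applications in Section 5.

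## 2. Main results

Let $\mathcal H$ be a nonempty family of $k$-element subsets of a finite set $V$. We call its members *blocks*. Let $S$ contain each element of $V$ independently with probability $p\in(0,1/2]$. Let $X$ be the number of blocks inside $S$, and define $\mu,\sigma,W$ as above. With $I,J$ ranging over blocks, put

$$B(A)=\sum_{I\cap A\ne\emptyset}p^{|I\setminus A|},\qquad \beta=\max_{A\ne\emptyset}\sum_{I\supseteq A}p^{|I\setminus A|},\qquad \bar\sigma^2=\sum_{I\cap J\ne\emptyset}p^{|I\cup J|}.$$

The last sum is over ordered pairs and includes $I=J$. Thus $B(A)$ is the expected number of blocks in $S$ that meet $A$, given $A\subseteq S$. Directly from the definitions,

$$\beta\ge1,\qquad B(A)\le\beta|A|^k,\qquad (1-p)\bar\sigma^2\le\sigma^2\le\bar\sigma^2 .\tag{2.1}$$

The positive constants $c,C$ depend only on $k$, or on $H$ in the applications.

**Theorem 2.1.** *Let $s>0$, and assume that*

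$$B(A)\le\sigma s^{-1/2}|A|\quad\text{whenever }|A|\le s.\tag{2.2}$$

*Then, for $0\le x\le c\min\{s^{1/2},(\sigma/\beta)^{1/3}\}$,*

$$\left|\frac{\mathbb P(W>x)}{1-\Phi(x)}-1\right|\le C(1+x^3)\frac\beta\sigma .$$

**Remark 2.1.** Condition (2.2) bounds the average effect of the elements of a small set. A single element may have a much larger effect once the others are planted.

The second theorem allows small sets to carry part of the deviation. Define

$$\Psi_a(u)=-\log\mathbb P\bigl(\text{some }A\subseteq S\text{ has }|A|\le a\text{ and }B(A)\ge u\bigr).$$

**Theorem 2.2.** *Consider a sequence with $k$ fixed, $p\to0$ and $\sigma\ll t\ll\sigma^2/\beta$.*

*(i) We have $\mathbb P(X\ge\mu+t)\ge\exp\{-(1+o(1))t^2/(2\sigma^2)\}$.*

*(ii) Let $1\ll\rho\le t^2/(2\sigma^2)$. Assume that, for some $L\to\infty$ and every fixed $\theta\in[0,1]$,*

$$\frac{(1-\theta)^2t^2}{2\sigma^2}+\Psi_{L\rho}(\theta t)\ge(1-o(1))\rho.\tag{2.3}$$

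*Then $\mathbb P(X\ge\mu+(1+\epsilon)t)\le e^{-(1-o(1))\rho}$ for every fixed $\epsilon>0$.*

**Remark 2.2.** The sets in the definition of $\Psi_a$ are analogues of the seeds of [11]. The competition in (2.3) resembles Nagaev's theorem for sums with stretched exponential tails [20].

## 3. Applications

Now $V$ is the edge set of $K_n$, the blocks are the copies of $H$, and $k=e_H$. We assume $n\ge v_H$.

### 3.1. Arbitrary subgraphs

The fractional independence number $\alpha_F$ is the maximum of $\sum_vx_v$ over $x\in[0,1]^{V(F)}$ with $x_u+x_v\le1$ for every edge $uv$. Set

$$x_H=\min\Bigl\{\Lambda^{1/6},\ \min_F\bigl(\mu_F/\sqrt\Lambda\bigr)^{1/(2\alpha_F-1)}\Bigr\},$$

$$\mathsf B(a)=\mu\max_F\frac{a^{v_F-\alpha_F}\min\{a,n\}^{2\alpha_F-v_F}}{\mu_F}.$$

Define $M(t)$ by $\mathsf B(M(t))=t$. Up to a constant factor, this is the number of edges one must plant to raise the expectation by $t$.

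**Theorem 3.1.** *(a) For all $p\le1/2$ and $0\le x\le cx_H$,*

$$\left|\frac{\mathbb P(W>x)}{1-\Phi(x)}-1\right|\le C(1+x^3)\Lambda^{-1/2}.$$

*(b) Let $p\to0$ and $\sigma\ll t\ll\mu$, and put $\mathcal I=-\log\mathbb P(X\ge\mu+t)$. If $t^2/\sigma^2=o(M(t))$, then $\mathcal I\sim t^2/(2\sigma^2)$. In all cases,*

$$\Omega\bigl(\min\{t^2/\sigma^2,\,M(t)\}\bigr)\le\mathcal I\le O\bigl(\min\{t^2/\sigma^2,\,M(t)\log(1/p)\}\bigr).$$

**Remark 3.1.** For $H=K_2$, part (a) has the error and range of the classical theorem for binomial variables. For triangles and $4$-cycles, $x_H=\Lambda^{1/6}$ whenever $\Lambda\ge1$, because every $\alpha_F$ is at most $2$. The second term in $x_H$ expresses the condition $x^2=O(M(x\sigma))$. Part (b) shows that, for $p\to0$, this condition cannot be relaxed by more than a logarithmic factor.

### 3.2. Cliques

Let $H=K_r$ with $r\ge3$. The cost of a clique containing $u$ copies of $H$ is

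$$\psi_1(u)=\tfrac12(r!\,u)^{2/r}\log(1/p).$$

A vertex of full degree supports about $u_0=n^{r-1}p^{\binom{r-1}2}/(r-1)!$ copies. With $y=u/u_0$, the cost of a hub supporting $u$ copies is

$$\psi_2(u)=n\bigl(\lfloor y\rfloor\phi(1)+\phi(y-\lfloor y\rfloor)\bigr),\qquad \phi(w)=w^{1/(r-1)}\log\bigl(e+w^{1/(r-1)}/p\bigr).$$

**Theorem 3.2.** *If $p\to0$ and $\sigma\ll t\ll\mu$, then*

$$-\log\mathbb P(X\ge\mu+t)\sim\rho(t):=\min_{\substack{t_0+t_1+t_2=t\\ t_i\ge0}}\left\{\frac{t_0^2}{2\sigma^2}+\psi_1(t_1)+\psi_2(t_2)\right\}.$$

**Remark 3.2.** Take $r=3$ and $n^{-1}\log n\ll p\ll n^{-1/2}$. Then $\sigma^2\sim\mu$, and hubs do not affect the asymptotics. The Gaussian term is optimal up to

$$t_*=2^{3/2}3^{-1/4}\bigl(\mu\log(1/p)\bigr)^{3/4}.$$

At $t_*$ the minimizer jumps to one in which a clique carries half of the excess.

## 4. Proof of main results

Subsection 4.1 counts clusters, and Subsection 4.2 uses this count to construct the tilt. The two theorems are proved in Subsections 4.3 and 4.4. We use Harris's inequality freely: under a product measure, increasing events are positively correlated with each other and negatively correlated with decreasing events.

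### 4.1. A bound for weighted clusters

In this subsection, blocks may be repeated and may have any size from $1$ to $k$. For a family $\gamma$ of blocks, let $V(\gamma)$ be their union. Two blocks are adjacent if they intersect. We call $\gamma$ *attached* to $A$ if each of its connected components meets $A$.

The next proof adapts the percolation argument for counting lattice animals [16].

**Lemma 4.1.** *For $0<\theta\le1/2$,*

$$\sum_{\gamma\text{ attached to }A}\theta^{|\gamma|}p^{|V(\gamma)\setminus A|}\exp\{-2\theta B(A\cup V(\gamma))\}\le1.\tag{4.1}$$

*Consequently, with $C_0=2e^{3k}$, if $b\ge1$, $j\ge1$ and $|A|\le2k$, then*

$$\sum_\gamma p^{|V(\gamma)\setminus A|}\le(C_0b)^j,\tag{4.2}$$

*where $\gamma$ ranges over the families of $j$ blocks attached to $A$ with $B(A\cup V(\gamma))\le b|A\cup V(\gamma)|$.*

*Proof.* Order the blocks and construct a random family as follows. Let $U$ be the union of $A$ and the blocks accepted so far. Take the first untested block $I$ that meets $U$, and accept it with probability $\theta p^{|I\setminus U|}$. Stop when no such block remains.

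Fix $\gamma$ attached to $A$, and put $U^*=A\cup V(\gamma)$. The run that accepts exactly the tested blocks belonging to $\gamma$ has output $\gamma$. Its acceptance probabilities multiply to $\theta^{|\gamma|}p^{|V(\gamma)\setminus A|}$. Each rejected block $I$ meets $U^*$, and its rejection has probability at least

$$1-\theta p^{|I\setminus U^*|}\ge\exp\{-2\theta p^{|I\setminus U^*|}\}.$$

Hence the term of $\gamma$ in (4.1) is at most the probability of the output $\gamma$. This proves (4.1). For (4.2), take $\theta=1/(2b)$ and use $|U^*|\le3kj$. ∎

### 4.2. A truncated exponential tilt

Give the blocks independent standard exponential clocks, independent of $S$. Let $\Gamma_\lambda$ consist of the blocks inside $S$ whose clock is at most $\lambda$. With $\zeta=e^\lambda-1$, we have the Fortuin–Kasteleyn identity [9]

$$e^{\lambda X}\,\mathbb P(\Gamma_\lambda=\gamma\mid S)=\zeta^{|\gamma|}\mathbf 1\{V(\gamma)\subseteq S\}.\tag{4.3}$$

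Fix an integer $m\ge3$. Call a family *small* if each component has fewer than $m$ blocks, and let $G_\lambda$ be the event that $\Gamma_\lambda$ is small. These events decrease as $\lambda$ increases. Define

$$Z(\lambda)=\mathbb E[e^{\lambda X};G_\lambda],\qquad d\nu=Z(\lambda)^{-1}e^{\lambda X}\mathbf 1_{G_\lambda}\,d\mathbb P .$$

By (4.3), under $\nu$ the family $\Gamma_\lambda$ has law proportional to $\zeta^{|\gamma|}p^{|V(\gamma)|}$ on small families. Moreover, we may write

$$S=V(\Gamma_\lambda)\cup S_0,\tag{4.4}$$

where $S_0$ has the original product law and is independent of $\Gamma_\lambda$.

**Lemma 4.2.** *Suppose $b\ge\beta$ and $B(A)\le b|A|$ whenever $|A|\le2k^2m$. If $0<\lambda\le c/b$, then*

$$\mathbb P(G_\lambda^c)\le\lambda^2\bar\sigma^2e^{-m},\tag{4.5}$$

$$\nu(A\subseteq S)\le(1+C\lambda\beta)p^{|A|}\quad\text{for }|A|\le2k,\tag{4.6}$$

$$\mathbb E_\nu X\le\mu+(1+C\lambda\beta)\lambda\bar\sigma^2 .\tag{4.7}$$

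*Proof.* On $G_\lambda^c$, the family $\Gamma_\lambda$ contains a connected family of exactly $m$ blocks. Choose two intersecting blocks in it. The other blocks are attached to their union. Thus (4.2) gives

$$\mathbb P(G_\lambda^c)\le\zeta^2\bar\sigma^2(C_0\zeta b)^{m-2},$$

which implies (4.5) when $c$ is small.

Next let $|A|\le2k$. By (2.1), we may apply (4.2) to families of $j\le2k(m-1)$ blocks with $b$ replaced by $\min\{b,(3kj)^{k-1}\beta\}$. Taking $C_0\zeta b\le1/2$, we obtain

$$\sum_{\substack{\gamma\text{ attached to }A\\1\le|\gamma|\le2k(m-1)}}\zeta^{|\gamma|}p^{|V(\gamma)\setminus A|}\le C_0\zeta\beta\sum_{j\ge1}(3kj)^{k-1}2^{1-j}\le C\lambda\beta .\tag{4.8}$$

Consider the union of the components of $\Gamma_\lambda$ that meet $A$. It has at most $2k(m-1)$ blocks. It equals a given $\gamma$ with $\nu$-probability at most $\zeta^{|\gamma|}p^{|V(\gamma)|}$, because deleting $\gamma$ is an injection into the small families. Given this union, (4.4) shows that $A\subseteq S$ has probability $p^{|A\setminus V(\gamma)|}$. Therefore

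$$\nu(A\subseteq S)\le p^{|A|}\sum_\gamma\zeta^{|\gamma|}p^{|V(\gamma)\setminus A|},$$

where the empty family contributes $1$ to the sum. Now (4.8) gives (4.6).

Finally, take $A$ to be a block $I$. A nonempty $\gamma$ contains a block $J$ meeting $I$, and its other blocks are attached to $I\cup J$. Hence

$$\nu(I\subseteq S)\le p^k+(1+C\lambda\beta)\zeta\sum_{J\cap I\ne\emptyset}p^{|I\cup J|}.$$

Summing over $I$ proves (4.7). ∎

### 4.3. Proof of Theorem 2.1

We use the block-resampling pairs of [24]. Let $S^*$ be an independent copy of $S$, and let $S^I=(S\setminus I)\cup(S^*\cap I)$. Write $\xi_J=\mathbf 1\{J\subseteq S\}$ and $\xi_J^I=\mathbf 1\{J\subseteq S^I\}$. Put

$$D_I=\frac{\xi_I-\xi_I^I}\sigma,\qquad \Delta_I=W(S)-W(S^I)=\frac1\sigma\sum_{J\cap I\ne\emptyset}(\xi_J-\xi_J^I).$$

Each pair $(S,S^I)$ is exchangeable, $D_I$ is antisymmetric, and $\sum_I\mathbb E[D_I\mid S]=W$. The error terms are

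$$T_1=\frac12\sum_I\mathbb E[D_I\Delta_I\mid S]-1,\qquad T_2=\frac12\sum_I\mathbb E[|D_I|\Delta_I\mid S].$$

Set $T=|T_1|+|T_2|$ and $\varepsilon=\beta/\sigma$. The following lemma comes from [23] and [24, Lemma 4.2]; we include its short proof.

**Lemma 4.3.** *If $f$ is absolutely continuous and $f'=g_1-g_2$ with $g_1,g_2$ nondecreasing, then*

$$|\mathbb E[Wf(W)-f'(W)]|\le\mathbb E\bigl[T\,(|g_1(W)|+|g_2(W)|)\bigr].$$

*Proof.* Antisymmetry gives

$$\mathbb E[Wf(W)]=\frac12\sum_I\mathbb E\Bigl[D_I\int_{-\Delta_I}^0f'(W+y)\,dy\Bigr].$$

Replacing $f'(W+y)$ by $f'(W)$ turns the right side into $\mathbb E[(1+T_1)f'(W)]$.

For nondecreasing $g$, the integral $R=\int_{-\Delta_I}^0(g(W+y)-g(W))\,dy$ lies in $[-K,0]$, where $K=\Delta_I(g(W)-g(W-\Delta_I))$ is symmetric in the pair. Since $\mathbb E[D_I^+K]=\mathbb E[D_I^-K]$,

$$|\mathbb E[D_IR]|\le\tfrac12\mathbb E[|D_I|K]=\mathbb E[|D_I|\Delta_Ig(W)].$$

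Apply this to $g_1$ and $g_2$, and sum over $I$. ∎

**Lemma 4.4.** *We have $\mathbb ET^2\le C\varepsilon^2$. Under the assumptions of Lemma 4.2, also $\mathbb E_\nu T\le C(\varepsilon+\lambda\beta)$.*

*Proof.* Both $T_1$ and $T_2$ have mean zero, the first by the identity above with $f(w)=w$ and the second by antisymmetry. Expand their definitions, using $|\xi_I-\xi_I^I|=\xi_I+\xi_I^I-2\xi_I\xi_I^I$. Each $T_i$ becomes a combination, with bounded coefficients, of at most six variables $(Q-\mathbb EQ)/\sigma^2$, where

$$Q=\sum_{I\cap J\ne\emptyset}p^{a_{IJ}}\mathbf 1\{A_{IJ}\subseteq S\},\qquad A_{IJ}\subseteq I\cup J,\quad a_{IJ}\ge|(I\cup J)\setminus A_{IJ}|.$$

The last inequality holds because each monomial requires every element of $I\cup J$ to lie in $S$ or in $S^*$. In particular, $\mathbb EQ\le\bar\sigma^2$.

Two summands of $Q$ are independent unless their four blocks form a connected family. In that case their covariance is at most $p^{|I\cup J\cup I'\cup J'|}$. Summing over the last two blocks with (2.1) gives $\operatorname{Var}Q\le C\beta^2\bar\sigma^2$. This proves the first assertion.

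Since $Q$ is increasing, (4.4) and (4.6) give

$$\mathbb E_\nu|Q-\mathbb EQ|\le(\operatorname{Var}Q)^{1/2}+\mathbb E_\nu[Q(S)-Q(S_0)]\le C\beta\sigma+C\lambda\beta\sigma^2 .$$

The second assertion follows. ∎

*Proof of Theorem 2.1.* Write $\bar\Phi=1-\Phi$. Let $f_x$ be the bounded solution of

$$f_x'(w)-wf_x(w)=\bar\Phi(x)-\mathbf 1\{w>x\}.$$

We use the following standard facts [5, Lemmas 2.2 and 2.3]. The function $wf_x(w)$ is increasing and $|wf_x(w)|\le1$. Also, $|wf_x(w)|\le\bar\Phi(x)$ for $w<0$, and $wf_x(w)\le\sqrt{2\pi}\,\bar\Phi(x)we^{w^2/2}$ for $0\le w\le x$. Lemma 4.3 therefore yields

$$|\mathbb P(W>x)-\bar\Phi(x)|\le C\bar\Phi(x)\Bigl(\mathbb ET+\mathbb E[TWe^{W^2/2};0\le W\le x]\Bigr)+C\,\mathbb E[T;W>x].\tag{4.9}$$

If $x\le1$, Lemma 4.4 finishes the proof. Assume from now on that $x\ge1$, so that $s\ge c^{-2}$ is large.

*Step 1: the error under the tilt.* Take $b=k\sigma/\sqrt s$ and $m=\lfloor s/(2k^2)\rfloor$. Condition (2.2) gives $b\ge\beta$. Lemma 4.2 then applies with $\lambda=u/\sigma$ for all $0<u\le x$. Define

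$$f(w)=e^{u\min\{w,10x\}},\qquad h(u)=\mathbb Ef(W).$$

By (4.4) and (4.7), $\mathbb E_\nu W^+\le1+4u$. Hence $\nu(W>10x)\le1/2$, which implies

$$\mathbb E[e^{uW};G_\lambda]\le2h(u).$$

Split according to $G_\lambda$. Lemma 4.4, (4.5) and the Cauchy–Schwarz inequality give

$$\mathbb E[Tf(W)]\le2h(u)\,\mathbb E_\nu T+C\varepsilon xe^{10x^2-m/2}.$$

Jensen's inequality gives $h(u)\ge e^{-x}$, and $m\ge24x^2$ if $c$ is small. Thus

$$\mathbb E[Tf(W)]\le C\varepsilon(1+u)h(u).\tag{4.10}$$

*Step 2: the differential inequality.* The derivative $f'(w)=uf(w)-ue^{10ux}\mathbf 1\{w\ge10x\}$ is a difference of two nonnegative nondecreasing functions, each at most $uf(w)$. By Lemma 4.3 and (4.10),

$$h'(u)\le\mathbb E[Wf(W)]\le u\bigl(1+C\varepsilon(1+u)\bigr)h(u).$$

Since $h(0)=1$ and $\varepsilon x^3\le1$, integration gives $h(u)\le Ce^{u^2/2}$. Consequently,

$$\mathbb E\bigl[Te^{u\min\{W,10x\}}\bigr]\le C\varepsilon(1+u)e^{u^2/2}\quad\text{for }0\le u\le x.\tag{4.11}$$

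*Step 3: the relative error.* For $0\le w\le x$, we have $e^{w^2/2}\le C\int_0^xe^{uw-u^2/2}\,du$. Therefore (4.11) gives

$$\mathbb E[TWe^{W^2/2};0\le W\le x]\le C\varepsilon x^3 .$$

Taking $u=x$ in (4.11) gives

$$\mathbb E[T;W>x]\le C\varepsilon xe^{-x^2/2}\le C\varepsilon x^2\bar\Phi(x).$$

Substitution in (4.9) completes the proof. ∎

### 4.4. Proof of Theorem 2.2

Since $p\to0$, we have $\bar\sigma\sim\sigma$.

*Proof of (i).* Take $m=3$ and $b=(6k^2)^k\beta$. Let $\lambda$ be of order $t/\sigma^2$, so that $\lambda\beta\to0$. Give each connected family $\gamma$ of one or two blocks the weight $w_\gamma=\zeta^{|\gamma|}p^{|V(\gamma)|}$. Then $Z(\lambda)$ is the sum of $\prod w_\gamma$ over collections with disjoint sets $V(\gamma)$. We claim that

$$\sum_\gamma w_\gamma-\sum_{V(\gamma)\cap V(\gamma')\ne\emptyset}w_\gamma w_{\gamma'}\le\log Z(\lambda)\le\sum_\gamma w_\gamma .\tag{4.12}$$

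To see this, multiply every weight by $z\in[0,1]$. The derivative of $\log Z$ in $z$ is the sum of $w_\gamma$ times the probability that no member of the random collection meets $\gamma$. Each $\gamma'$ belongs to that collection with probability at most $w_{\gamma'}$. Integration gives (4.12).

The double sum in (4.12) is at most $(p+C\lambda\beta)\zeta^2\bar\sigma^2$, by (4.8). The single sum is $\zeta\mu+\zeta^2(\bar\sigma^2-\mu)/2$. Hence

$$\log Z(\lambda)=\lambda\mu+(1+o(1))\lambda^2\sigma^2/2 .$$

Fix $\epsilon>0$, and put $\lambda'=t/\sigma^2$ and $\lambda=(1+\epsilon)\lambda'$. Since $G_\lambda\subseteq G_{\lambda'}$,

$$\nu(X<\mu+t)\le e^{(\lambda-\lambda')(\mu+t)}\frac{Z(\lambda')}{Z(\lambda)}=\exp\Bigl\{-(\epsilon^2+o(1))\frac{t^2}{2\sigma^2}\Bigr\}\to0 .$$

By (4.7), the relative entropy of $\nu$ satisfies

$$\mathrm{KL}(\nu\|\mathbb P)=\lambda\mathbb E_\nu X-\log Z(\lambda)\le(1+o(1))\lambda^2\sigma^2/2 .$$

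Apply the inequality $\nu(E)\log(1/\mathbb P(E))\le\mathrm{KL}(\nu\|\mathbb P)+\log2$ to $E=\{X\ge\mu+t\}$, and let $\epsilon\downarrow0$. ∎

*Proof of (ii).* We may assume $\epsilon\le1$. Decreasing $L$ preserves (2.3), and $\rho=o(t)$, so we may also assume $L\rho\le t$. Put

$$m=\lfloor L\rho/(2k)\rfloor,\qquad b=t/(km)\ge1 .$$

*Step 1: extracting a dense set.* We use a greedy procedure, as in the container method [2]. Order the subsets of $V$ and start with $A=\emptyset$. While $|A|<km$, add to $A$ the first nonempty $A'\subseteq S\setminus A$ with

$$|A'|\le km,\qquad B(A\cup A')-B(A)>b|A'|,$$

and stop if there is none. The final set satisfies $|A|\le L\rho$ and $B(A)\ge b|A|$. In particular, if $B(A)<t$, the procedure stopped because no $A'$ was available.

Condition on a complete run $\mathcal E$ with $B(A)<t$. This event requires $A\subseteq S$, together with conditions of the form $A'\not\subseteq S$ for specified sets $A'$. Harris's inequality gives

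$$\mathbb P(U\subseteq S\mid\mathcal E)\le p^{|U|}\quad\text{for }U\subseteq V\setminus A.\tag{4.13}$$

Let $X_0$ count the blocks inside $A$. Replace every other block $I$ by $I\setminus A$, keeping repetitions. Let $B'$ be the function $B$ for this reduced family. On $\mathcal E$, every $U\subseteq S\setminus A$ with $|U|\le km$ satisfies

$$B'(U)\le\frac{B(A\cup U)-B(A)}{1-p}\le2b|U|.\tag{4.14}$$

*Step 2: the conditional tail.* Let $w_j$ be the sum of $p^{|V(\gamma)|}$ over the connected families $\gamma$ of $j$ reduced blocks with $B'(V(\gamma))\le2b|V(\gamma)|$. If $\gamma$ contains a block that originally met $A$, use that block as a root. Otherwise use two intersecting blocks. By (4.2),

$$w_1\le\mu+B(A)-X_0,\qquad w_2\le\tfrac12(\bar\sigma^2-\mu)+2C_0bB(A),$$

$$w_j\le\bar\sigma^2(2C_0b)^{j-2}+B(A)(2C_0b)^{j-1}\quad(j\ge3).$$

Suppose $\lambda b\to0$, and define $G_\lambda$ for the reduced family. By (4.3), (4.13) and (4.14),

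$$\log\mathbb E[e^{\lambda X};G_\lambda\mid\mathcal E]\le\lambda X_0+\sum_{j<m}\zeta^jw_j\le\lambda\mu+(1+o(1))\Bigl(\lambda B(A)+\frac{\lambda^2\sigma^2}2\Bigr).\tag{4.15}$$

Here we used $\zeta-\zeta^2/2\le\lambda\le\zeta$. Similarly,

$$\mathbb P(G_\lambda^c\mid\mathcal E)\le\zeta^mw_m\le\bigl(\lambda^2\sigma^2+\lambda B(A)\bigr)e^{-m}.\tag{4.16}$$

*Step 3: summing over runs.* The event $B(A)\ge t$ has probability at most $e^{-(1-o(1))\rho}$, by (2.3) with $\theta=1$. Cover $[0,1)$ by finitely many intervals $[\theta,\theta+\epsilon/2)$ with $0\le\theta<1$. When $B(A)/t$ lies in such an interval, choose

$$\tau=(1-\theta+\epsilon/4)t,\qquad \lambda=\min\{\tau/\sigma^2,\ 8\rho/(\epsilon t)\}.$$

Then $\lambda b\to0$. By (4.15), (4.16) and Markov's inequality,

$$\mathbb P(X\ge\mu+(1+\epsilon)t\mid\mathcal E)\le e^{-\lambda\tau+\lambda^2\sigma^2/2}+O(\rho)e^{-m}.$$

We have $m\gg\rho$, and

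$$\lambda\tau-\frac{\lambda^2\sigma^2}2\ge\frac{\lambda\tau}2\ge\min\Bigl\{\frac{(1-\theta)^2t^2}{2\sigma^2},\ \rho\Bigr\}.$$

The interval itself has probability at most $e^{-\Psi_{L\rho}(\theta t)}$. Summing over the intervals and using (2.3) proves (ii). ∎

## 5. Proof of other results

We use two known estimates. First, for $p\le1/2$ we have $\sigma^2\asymp\mu^2/\Lambda$ [13, Lemma 3.5]. A direct count gives $\beta\asymp\mu/\Lambda$, so

$$\beta/\sigma\asymp\Lambda^{-1/2},\qquad \sigma^2/\beta\asymp\mu.\tag{5.1}$$

Second, by [14, Theorem 1.3], for $e_F\le a\le\binom n2$ the maximum number of copies of $F$ in an $n$-vertex graph with at most $a$ edges has order

$$a^{v_F-\alpha_F}\min\{a,n\}^{2\alpha_F-v_F}.\tag{5.2}$$

We also use an elementary bound. If $0\le Y\le K\,\mathbb EY$, then

$$\mathbb P(Y\ge(1-\epsilon)\mathbb EY)\ge\epsilon/K.\tag{5.3}$$

### 5.1. Proof of Theorem 3.1

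Classify the copies of $H$ by their intersection with $A$. Then (5.2) gives

$$\max_{|A|\le a}B(A)\asymp\mathsf B(a)\quad\text{for }k\le a\le\tbinom n2,\tag{5.4}$$

and the upper bound holds for all $1\le a\le\binom n2$. Since $v_F-\alpha_F\ge1$, the ratio $\mathsf B(a)/a$ is nondecreasing.

*Part (a).* Take $s=c'x_H^2$, which is at most $n$. For $|A|\le s$,

$$B(A)\le C|A|\,\mu\max_F\frac{s^{\alpha_F-1}}{\mu_F}\le\sigma s^{-1/2}|A|,$$

provided $c'$ is small. Theorem 2.1 and (5.1) give the result.

*Part (b).* Since $t\gg\sigma\gg\beta\asymp\mathsf B(1)$, we have $M(t)\to\infty$. Suppose that $1\ll\rho\le t^2/(2\sigma^2)$ and $\rho=o(M(t))$. Choose $L\to\infty$ with $L\rho=o(M(t))$. By (5.4), $\Psi_{L\rho}(\theta t)=\infty$ for each fixed $\theta>0$ and all large $n$. Thus (2.3) holds.

Apply Theorem 2.2(ii) with $t/(1+\epsilon)$ and $\rho/(1+\epsilon)^2$, and let $\epsilon\downarrow0$. We obtain $\mathcal I\ge(1-o(1))\rho$. Together with Theorem 2.2(i), this proves the Gaussian asymptotics. The same bound holds along every subsequence for every admissible $\rho$, so $\mathcal I=\Omega(\min\{t^2/\sigma^2,M(t)\})$.

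It remains to show that $\mathcal I=O(M(t)\log(1/p))$. We follow the planting argument of [14]. Choose $A$ with $O(M(t))$ edges and $B(A)\ge4t$. Given $A\subseteq S$, (5.3) shows that at least $B(A)/2$ copies meet $A$ with probability at least $p^k/2$.

The number of copies avoiding $A$ has mean at least $\mu-pB(A)$ and variance at most $\sigma^2$. By Cantelli's inequality, it is at least $\mu-pB(A)-\sigma$ with probability at least $1/2$. Harris's inequality now gives $\mathbb P(X\ge\mu+t)\ge p^{|A|+k}/4$ for large $n$. ∎

### 5.2. Proof of Theorem 3.2

Write $k=\binom r2$, $\ell=\log(1/p)$ and $\rho=\rho(t)$. The assumptions imply $t\to\infty$, $\rho\to\infty$ and $p\ge1/n$. By (5.1),

$$\rho\beta/t\le t\beta/\sigma^2\to0.\tag{5.5}$$

The function $\phi$ is increasing and concave on $[0,1]$, with $\phi(0)=0$. Hence

$$\psi_2(u)=n\min\Bigl\{\sum_i\phi(y_i):\ 0\le y_i\le1,\ \sum_iy_i\ge u/u_0\Bigr\}.\tag{5.6}$$

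In particular, $\psi_2$ is increasing and subadditive. Treating $u\le u_0$ and $u>u_0$ separately gives $\psi_2(\epsilon u)\le2\epsilon^{1/(r-1)}\psi_2(u)$ for $0<\epsilon\le1$. It follows that each of the three costs, and hence $\rho$, satisfies

$$\rho((1+\epsilon)t)\le\bigl(1+C\epsilon^{1/(r-1)}\bigr)\rho(t).\tag{5.7}$$

#### 5.2.1. The structure of small graphs with large $B(A)$

Choose $L\to\infty$ so slowly that $L\le\min\{\ell,\rho\}$ and $L^2\rho\beta/t\to0$. Set

$$a=L\rho,\qquad q=\Bigl(\frac t{La}\Bigr)^{1/(r-2)},\qquad D=qp^{-(r-1)/2}.$$

We have $aq^{r-2}=o(t)$ and $q^{r-2}\gg\beta$. Since $\beta\ge\max\{1,cn^{r-2}p^{k-1}\}$ and $\rho\le\psi_1(t)$,

$$q\gg\max\{1,np^{(r+1)/2}\},\qquad D\gg\max\{np,1/p\}\ge\sqrt n,\qquad a\le q^2\ell^C.\tag{5.8}$$

**Lemma 5.1.** *Let $A$ be a graph with at most $a$ edges and degrees $d_v$. Let $N(A)$ count its $r$-cliques, and put $U=\{v:d_v\ge D\}$. Uniformly in $A$,*

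$$B(A)\le N(A)+(1+o(1))u_0\sum_{v\in U}(d_v/n)^{r-1}+o(t).$$

*Proof.* Put $z=a/n^2$, $\kappa=\min\{a/n,1\}$ and $\delta=t/\mu$. The bounds $a\beta\le t$, $\rho\le\psi_1(t)$ and $\rho\le\psi_2(t)$ give, respectively,

$$z\le C\delta p,\qquad z^{r/2}\le\delta\ell^Cp^k,\qquad z\kappa^{r-2}\le\delta\ell^Cp^{r-1}.\tag{5.9}$$

Consider the copies of $K_r$ whose intersection with $A$ is isomorphic to $F$, and write $v=v_F$. The linear program defining $\alpha_F$ has an optimal solution with values in $\{0,\frac12,1\}$. Let $i,h,j$ count the vertices with these three values. Then

$$j\ge i,\qquad i+h/2\ge1,\qquad e_F\le\tbinom{i+h}2+ij .$$

By (5.2), these copies contribute at most $C\mu z^{i+h/2}\kappa^{j-i}p^{-e_F}$ to $B(A)$.

Multiply the three inequalities in (5.9), raised to the nonnegative powers

$$\frac{r-v}{r-2},\qquad\frac{2i+h-2}{r-2},\qquad\frac{j-i}{r-2},$$

which sum to $1$. The contribution of $F$ is then at most $t\ell^Cp^{E-e_F}$, where

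$$E=(v-1)(i+h/2)+(r-v)(i+h/2-1).$$

Using the bound on $e_F$, we get

$$E-e_F\ge\binom i2+\frac{h(i+j)}2+(r-v)(i+h/2-1).$$

Equality $E=e_F$ forces $F$ to be a star or $K_r$, where a single edge counts as a star. For every other $F$ we have $E-e_F\ge1/2$, and the contribution is $o(t)$.

The graph $F=K_r$ contributes $N(A)$. Stars with $j$ leaves centered at a vertex $v$ contribute at most $C(\mu/n)(d_v/(np))^j$. Their total over $v\notin U$ and $1\le j\le r-1$ is $O(aq^{r-2})=o(t)$. For $v\in U$, the term $j=r-1$ is at most $u_0(d_v/n)^{r-1}$. The other terms are at most $O(np/D)=o(1)$ times this quantity. ∎

#### 5.2.2. The upper bound

We verify (2.3). The counting of dense subgraphs below follows the approach of [11].

Fix $\theta\in(0,1]$, and suppose that $G(n,p)$ contains a graph $A$ with at most $a$ edges and $B(A)\ge\theta t$. Repeatedly delete vertices of degree less than $q$. This destroys at most $aq^{r-2}=o(t)$ cliques. It leaves a graph $A_1$ with some number $a_1$ of edges and at most $2a_1/q$ vertices. By the Kruskal–Katona bound,

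$$N(A_1)\le u_1:=(2a_1)^{r/2}/r! .$$

Let $U$ be as in Lemma 5.1. By (5.8), $|V(A_1)\cup U|\le4a/q=o(D)$. Each $v\in U$ therefore has $d_v'=(1-o(1))d_v$ neighbors in $A$ outside $V(A_1)\cup U$. These star edges are distinct from one another and from the edges of $A_1$. With $u_2=u_0\sum_{v\in U}(d_v'/n)^{r-1}$, Lemma 5.1 gives

$$u_1+u_2\ge(1-o(1))\theta t.\tag{5.10}$$

We now take a union bound. The number of choices of $a_1$, $U$ and $(d_v')$ is at most

$$(a+1)(n^2+1)^{2a/D}=e^{o(\rho)}.$$

Given $a_1\ge1$, the number of possible graphs $A_1$ is at most

$$n^{2a_1/q}\,(Ca_1/q^2)^{a_1}=p^{-o(a_1)}.$$

Here we used $a_1/q^2\le\ell^C$ and $(\log n)/q=o(\ell)$. The latter holds because $q\to\infty$ if $p\le n^{-1/(r+1)}$, while $q\ge\sqrt n$ otherwise.

For fixed $a_1$, $U$ and $(d_v')$, the probability that such a configuration occurs is thus at most

$$p^{(1-o(1))a_1}\prod_{v\in U}\Bigl(\frac{enp}{d_v'}\Bigr)^{d_v'}\le\exp\{-(1-o(1))(\psi_1(u_1)+\psi_2(u_2))\}.$$

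The inequality follows from $d_v'\gg np$ and (5.6). By (5.10) and the continuity estimate (5.7) for the individual costs,

$$\Psi_a(\theta t)\ge(1-o(1))\min_{u_1+u_2=\theta t}\{\psi_1(u_1)+\psi_2(u_2)\}-o(\rho).$$

This proves (2.3), the case $\theta=0$ being immediate. Apply Theorem 2.2(ii) with $t/(1+\epsilon)$ in place of $t$, and use (5.7). We obtain

$$\mathbb P(X\ge\mu+t)\le e^{-(1-o(1))\rho}.$$

#### 5.2.3. The lower bound

Fix a small $\epsilon>0$. Take a minimizer $(t_0,t_1,t_2)$ for $\rho((1+10\epsilon)t)$, and replace each part smaller than $\epsilon t$ by zero. The remaining parts sum to at least $(1+7\epsilon)t$. Put $y=t_2/u_0$, and choose disjoint vertex sets $K,U$ with

$$|K|=\lceil(r!\,t_1)^{1/r}\rceil+r,\qquad |U|=\lceil y\rceil,$$

taking $K=\emptyset$ if $t_1=0$. Both sets have size $o(n)$. Let $R$ be the set of remaining vertices. We define three increasing events.

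*The clique.* Let $E_1$ be the event that $K$ is complete. It supplies at least $t_1$ copies and has probability $\exp\{-(1+o(1))\psi_1(t_1)\}$.

*The hub.* Let $E_2$ be the event that at least $(1-\epsilon)t_2$ copies consist of one vertex of $U$ and $r-1$ vertices of $R$. Suppose $t_2>0$. Write $y=\sum_{v\in U}y_v$, with $y_v=1$ for all but at most one vertex. A vertex $v$ has exactly $d_v=\lfloor|R|y_v^{1/(r-1)}\rfloor$ neighbors in $R$ with probability at least

$$\exp\{-n\phi(y_v)-2np\}.$$

Given neighborhoods of these sizes, the number of the specified copies has mean $(1-o(1))t_2$ and is at most $p^{-k}$ times its mean. By (5.3), $E_2$ has conditional probability at least $\epsilon p^k/2$.

Since $t_2\gg\sigma\gg\mu/n$, we have $y^{1/(r-1)}\gg p$. Hence $|U|np=o(\psi_2(t_2))$. Also $\psi_2(t_2)\ge cp^{-1/2}\gg\ell$. Therefore

$$\mathbb P(E_2)\ge\exp\{-(1+o(1))\psi_2(t_2)\}.$$

*The remaining copies.* Let $X'$ count the copies that avoid $U$ and have at most one vertex in $K$. Denote its mean by $\mu'$. By (5.5),

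$$\mu-\mu'\le C\Bigl(\frac{|U|\mu}n+\frac{|K|^2\mu}{n^2}\Bigr)\le C\Bigl(\frac\mu n+tp^{r-1}+\rho\beta\Bigr)=o(t).$$

All copies contribute equally to $\bar\sigma^2$, so $\operatorname{Var}X'\sim\sigma^2$. Let $E_0=\{X'\ge\mu'+t_0-\sigma\}$. If $t_0>0$, Theorem 2.2(i) gives

$$\mathbb P(E_0)\ge\exp\{-(1+o(1))t_0^2/(2\sigma^2)\}.$$

If $t_0=0$, Cantelli's inequality gives $\mathbb P(E_0)\ge1/2$.

The three events count disjoint families of copies, and together they imply $X\ge\mu+t$ for large $n$. By Harris's inequality,

$$-\log\mathbb P(X\ge\mu+t)\le(1+o(1))\rho((1+10\epsilon)t).$$

Letting $\epsilon\downarrow0$ and using (5.7) completes the proof. ∎
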